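\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\txi}{\tilde{\xi}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Id}{\operatorname{Id}}

\title[A short proof of the de Finetti theorem for $F^+$]{A short proof of the de Finetti theorem for the Thompson monoid $F^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

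\begin{document}

\begin{abstract}
K\"ostler, Krishnan and Wills characterized stationary Markov sequences with values in a standard
Borel space by `maximal partial spreadability', an invariance principle defined through the
Thompson monoid $F^+$. We give a short proof of their theorem. The Markov property follows from
the uniqueness of a best approximation, with no ergodic theorem, and the same argument proves
their noncommutative de Finetti theorems. The converse follows by writing the chain as an
iteration of random maps, with no dilation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{section:introduction}

Our purpose is to give a short, self-contained proof of the theorem of K\"ostler, Krishnan and
Wills \cite{KKW23} which relates the Markov property to representations of the Thompson monoid
\[
F^+=\langle g_0,g_1,g_2,\ldots \mid g_kg_\ell=g_{\ell+1}g_k \text{ for } 0\le k<\ell\rangle^+ .
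\]
We prove both its classical and its operator algebraic form, and describe the classical one first.

By the theorems of de Finetti and Ryll-Nardzewski \cite{RN57}, an infinite sequence is
conditionally i.i.d.\ exactly when it is spreadable, that is, distributed like each of its
subsequences. Diaconis and Freedman \cite{DF80} found an analogue of de Finetti's theorem for
recurrent Markov chains with countably many states. The approach of \cite{KKW23} starts instead
from the description of spreadability by a monoid acting on the probability space
\cite{Ko10,EGK17}. That monoid is a quotient of $F^+$, and using $F^+$ itself leads to the
following notion. Throughout, $S$ is a standard Borel space.

\begin{Definition}[\cite{KKW23}]\label{definition:classical}
Let $\xi=(\xi_n)_{n\ge0}$ be a sequence of $S$-valued random variables on a standard probability
space $(\Omega,\Sigma,\mu)$. It is \emph{partially spreadable} if there are measure-preserving maps
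$\eta_0,\eta_1,\ldots$ of $(\Omega,\Sigma,\mu)$ such that
\begin{gather}
\eta_\ell\circ\eta_k=\eta_k\circ\eta_{\ell+1}\qquad(0\le k<\ell),\label{eq:point-relations}\\
\xi_0\circ\eta_k=\xi_0\quad(k\ge1),\qquad \xi_n=\xi_0\circ\eta_0^n\quad(n\ge0).\notag
\end{gather}
It is \emph{maximal partially spreadable} if the maps can be chosen so that, modulo null sets,
$\sigma(\xi_0)$ consists of all events which are invariant under every $\eta_k$ with $k\ge1$. Both
terms also apply to any sequence with the same distribution as such a $\xi$.
\end{Definition}

Condition \eqref{eq:point-relations} makes the operators $h\mapsto h\circ\eta_k$ satisfy the
relations of $F^+$. Our conventions are those under which the theorem below is proved in
\cite[Subsection 5.2]{KKW23}; see also Subsection \ref{subsection:conventions}.

\begin{Theorem}[{\cite[Theorem 1.0.1]{KKW23}}]\label{theorem:classical}
For a sequence $\xi$ of $S$-valued random variables on a standard probability space, these two
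conditions are equivalent:
\begin{enumerate}
\item[(a)] $\xi$ is maximal partially spreadable;
\item[(b)] $\xi$ is a stationary Markov sequence.
\end{enumerate}
\end{Theorem}

The implication from (a) to (b) persists for noncommutative random variables. The terms used next
are recalled in Section \ref{section:preliminaries}.

\begin{Definition}[\cite{KKW23}]\label{definition:nc}
A sequence of random variables $\iota=(\iota_n)_{n\ge0}\colon(\cA,\varphi)\to(\cM,\psi)$ is
\emph{partially spreadable} if there is a representation $\rho\colon F^+\to\End(\cM,\psi)$ such
that, with $\alpha_k:=\rho(g_k)$,
\[
\iota_0(\cA)\subset\cM_0:=\{x\in\cM\mid\alpha_k(x)=x\text{ for all }k\ge1\},
\qquad \iota_n=\alpha_0^n\iota_0\quad(n\ge0).
\]
It is \emph{maximal partially spreadable} if $\rho$ can be chosen with $\iota_0(\cA)=\cM_0$. Again
both terms extend to sequences with the same distribution.
\end{Definition}

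\begin{Theorem}[{\cite[Theorems 1.0.5 and 1.0.6]{KKW23}}]\label{theorem:nc}
For a sequence of random variables $\iota\colon(\cA,\varphi)\to(\cM,\psi)$, each of these
conditions implies the next:
\begin{enumerate}
\item[(a)] $\iota$ is partially spreadable;
\item[(b)] $\iota$ is stationary and adapted to a local Markov filtration;
\item[(c)] $\iota$ is identically distributed and adapted to a local Markov filtration.
\end{enumerate}
If $\iota$ is maximal partially spreadable, then its canonical local filtration is Markovian and
$\iota$ is a stationary Markov sequence.
\end{Theorem}

Let us compare our proof with the earlier work. In \cite[Section 4]{KKW23} the expectations onto
the fixed point algebras of the $\alpha_k$ are written as ergodic averages. The representation is
restricted to one with a `generating property', an iterated ergodic limit identifies the joint
fixed point algebras with single ones, and the Markov property is then derived from commuting
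squares and intertwining relations. The sequel \cite{KK22} treats the group $F$ along the same
route. We project in the other direction, onto the range of $\alpha_0^n$, and none of these steps
is needed. If $y$ depends only on the times up to $n$, then $\alpha_{n+1},\alpha_{n+2},\ldots$ fix
$y$ and map that range isometrically into itself. So they fix the unique point of the range nearest
to $y$, and this is the Markov property (Lemma \ref{lemma:key}).

For the converse, \cite{KKW23} uses a dilation theorem of K\"ummerer \cite{Ku86}, whose proof
combines the Daniell--Kolmogorov construction, direct integrals and fibrewise isomorphisms of
atomless algebras. We need only a single step of the chain, which a quantile function supplies.

Several ingredients are borrowed. Obtaining fixed points from the uniqueness of a nearest point is
a classical device in ergodic theory \cite{AB40}, and a related comparison of $L^2$-norms underlies
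Kallenberg's lemma on contraction and independence \cite[Lemma 1.3]{Ka05}. Evans, Gohm and
K\"ostler \cite[Section 2]{EGK26} use a cancellation like ours for semi-cosimplicial sets; for
Hilbert spaces they use the mean ergodic theorem. The description of a Markov chain by random maps
is standard \cite[Lemma 3.22 and Proposition 8.6]{Ka02}, and the representation we attach to it is
the pointwise form of the tensor product representation in \cite[Subsection 5.1]{KKW23}. What is
new here is Lemma \ref{lemma:key} as a route to Markovianity, and the removal of the dilation
theorem from the converse. No result of \cite{KKW23} is used in our proofs.

Section \ref{section:preliminaries} fixes terminology. Section \ref{section:markovianity} proves
Theorem \ref{theorem:nc} and the implication (a) $\Rightarrow$ (b) of Theorem
\ref{theorem:classical}. Section \ref{section:construction} proves the converse and closes with
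comments on Definition \ref{definition:classical}. Readers interested only in the classical case
may take $\cM=L^\infty(\Omega,\Sigma,\mu)$ with $\psi$ the expectation, and ignore all modular
conditions.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Noncommutative probability spaces and conditional expectations}

A \emph{probability space} $(\cM,\psi)$ is a von Neumann algebra with a faithful normal state. It
carries the inner product $\psi(x^*y)$ and the norm $\|x\|_2=\psi(x^*x)^{1/2}$. A von Neumann
subalgebra $\cB$ is \emph{$\psi$-conditioned} if it is globally invariant under the modular group
of $\psi$. By Takesaki's theorem \cite{Ta72}, this holds exactly when there is a $\psi$-preserving
normal conditional expectation $E_\cB$ of $\cM$ onto $\cB$. Since $\psi(b^*(x-E_\cB x))=0$ for
$b\in\cB$, the map $E_\cB$ is the orthogonal projection onto $\cB$. Hence
\begin{equation}\label{eq:nearest}
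E_\cB x\text{ is the unique element of $\cB$ nearest to $x$ in }\|\cdot\|_2 .
\end{equation}

We write $\End(\cM,\psi)$ for the unital $*$-homomorphisms $\cM\to\cM$ which preserve $\psi$ and
commute with its modular group. They are normal and isometric for $\|\cdot\|_2$, in particular
injective. The class of $\psi$-conditioned subalgebras contains their fixed point algebras, and it
is closed under their images, under intersections and under joins. So all subalgebras of $\cM$
below are $\psi$-conditioned.

\subsection{Random variables and Markovianity}

A \emph{random variable} $(\cA,\varphi)\to(\cM,\psi)$ is a state-preserving injective
$*$-homomorphism with $\psi$-conditioned range. The \emph{distribution} of a sequence $\iota$ is the
family of moments $\psi(\iota_{k_1}(a_1)\cdots\iota_{k_r}(a_r))$. The sequence is
\emph{stationary} if $(\iota_{n+1})_{n\ge0}$ has the same distribution as $\iota$.

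A \emph{local filtration} $\cN_\bullet$ assigns a $\psi$-conditioned subalgebra $\cN_I$ to every
interval $I=[m,n]$ or $I=[m,\infty)$ of $\Nset_0$, increasingly in $I$. It is \emph{Markovian}, or a
\emph{local Markov filtration}, if
\begin{equation}\label{eq:markov}
E_{\cN_{[0,n]}}E_{\cN_{[n,\infty)}}=E_{\cN_{[n,n]}}\qquad(n\ge0).
\end{equation}
This is the stronger of the two conditions considered in \cite[Subsection 2.5]{KKW23}.

The \emph{canonical local filtration} of $\iota$ is $\cA_I=\bigvee_{i\in I}\iota_i(\cA)$, and
$\iota$ is \emph{adapted} to $\cN_\bullet$ if $\cA_I\subset\cN_I$ for all $I$. Finally, $\iota$ is a
\emph{Markov sequence} if $E_{\cA_{[0,n]}}\iota_{n+1}=E_{\cA_{[n,n]}}\iota_{n+1}$ for all $n$. This
holds whenever $\cA_\bullet$ is Markovian, because $\iota_{n+1}(\cA)\subset\cA_{[n,\infty)}$.

\section{Markovianity from best approximation}\label{section:markovianity}

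\subsection{The local Markov filtration of a representation}

Let $\rho\colon F^+\to\End(\cM,\psi)$ be any representation and $\alpha_k=\rho(g_k)$. We use only
the relations $\alpha_0\alpha_k=\alpha_{k+1}\alpha_0$ for $k\ge1$, which iterate to
\begin{equation}\label{eq:relation}
\alpha_0^n\alpha_k=\alpha_{k+n}\alpha_0^n\qquad(k\ge1,\ n\ge0).
\end{equation}
The algebras
\[
\cM_n:=\{x\in\cM\mid\alpha_k(x)=x\text{ for all }k>n\}
\]
increase with $n$, and \eqref{eq:relation} shows that $\alpha_0^n(\cM_0)\subset\cM_n$.

\begin{Lemma}\label{lemma:key}
If $y\in\cM_n$, then the element of $\alpha_0^n(\cM)$ nearest to $y$ lies in $\alpha_0^n(\cM_0)$.
\end{Lemma}

\begin{proof}
Write this element as $\alpha_0^n(z)$, and let $k\ge1$. The isometry $\alpha_{k+n}$ fixes $y$, so
\eqref{eq:relation} gives
\[
\|y-\alpha_0^n(z)\|_2=\|\alpha_{k+n}(y-\alpha_0^n(z))\|_2=\|y-\alpha_0^n(\alpha_k(z))\|_2 .
\]
By the uniqueness in \eqref{eq:nearest}, $\alpha_0^n(\alpha_k(z))=\alpha_0^n(z)$. As $\alpha_0$ is
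injective, $\alpha_k(z)=z$. Thus $z\in\cM_0$.
\end{proof}

\begin{Theorem}\label{theorem:filtration}
The algebras $\cN_I:=\bigvee_{i\in I}\alpha_0^i(\cM_0)$ form a local Markov filtration.
\end{Theorem}

\begin{proof}
We have
\[
\cN_{[0,n]}\subset\cM_n\qquad\text{and}\qquad
\alpha_0^n(\cM_0)=\cN_{[n,n]}\subset\cN_{[n,\infty)}\subset\alpha_0^n(\cM).
\]
Let $y\in\cN_{[0,n]}$. By Lemma \ref{lemma:key}, its nearest point in $\alpha_0^n(\cM)$ lies in
$\cN_{[n,n]}$, so it is also the nearest point in $\cN_{[n,\infty)}$ and in $\cN_{[n,n]}$. Therefore
\[
E_{\cN_{[n,\infty)}}E_{\cN_{[0,n]}}=E_{\cN_{[n,n]}}E_{\cN_{[0,n]}}=E_{\cN_{[n,n]}},
\]
and taking adjoints gives \eqref{eq:markov}.
\end{proof}

\begin{Remark}
Using only the indices $k>m$, the same argument shows
$E_{\alpha_0^n(\cM)}(\cM_{m+n})=\alpha_0^n(\cM_m)$ for all $m,n\ge0$. This gives the commuting
squares of \cite[Theorem 4.2.2]{KKW23} without the generating property assumed there.
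\end{Remark}

\subsection{The de Finetti theorems}

\begin{proof}[Proof of Theorem \ref{theorem:nc}]
That (b) implies (c) is clear. Suppose that $\iota$ and $\rho$ are as in Definition
\ref{definition:nc}. Then $\iota$ is stationary, since $\iota_{n+1}=\alpha_0\iota_n$ and $\alpha_0$
is a $\psi$-preserving homomorphism. From $\iota_0(\cA)\subset\cM_0$ we get $\cA_I\subset\cN_I$ for
all $I$, with equality in the maximal case. Theorem \ref{theorem:filtration} now gives all the
assertions.

It remains to consider a sequence which only has the distribution of such an $\iota$. Stationarity
depends only on the distribution. So does \eqref{eq:markov} for the canonical filtration. Indeed,
it is an identity between the orthogonal projections onto the closed spans of the words
$\iota_{k_1}(a_1)\cdots\iota_{k_r}(a_r)$ with all $k_j$ in a given interval, and the inner products
of words are moments. The filtration $\cN_\bullet$ lives on the space where $\rho$ acts, as it does
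in \cite{KKW23}. On any other space, the adaptedness asked for in (b) holds with the constant
filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:classical}, (a) $\Rightarrow$ (b)]
Condition (b) depends only on the distribution, so we may assume that the maps $\eta_k$ act on the
space of $\xi$. The sequence is stationary because $\xi_{n+1}=\xi_n\circ\eta_0$. Apply Theorem
\ref{theorem:filtration} to $\cM=L^\infty(\Omega,\Sigma,\mu)$ and $\alpha_k(h)=h\circ\eta_k$.
Maximality says that $\cM_0=L^\infty(\sigma(\xi_0))$. Hence
$\cN_I=L^\infty(\sigma(\xi_i:i\in I))$, and \eqref{eq:markov} is the Markov property of $\xi$.
\end{proof}

\section{Construction of representations from random maps}\label{section:construction}

\subsection{The construction in classical probability}

Let $\lambda$ be Lebesgue measure on $(0,1)$. We include the proof of the following standard fact.

\begin{Lemma}\label{lemma:quantile}
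For every probability kernel $K$ on $S$ there is a Borel map $f\colon S\times(0,1)\to S$ such that,
for each $x\in S$, the law of $f(x,\cdot)$ under $\lambda$ is $K(x,\cdot)$.
\end{Lemma}

\begin{proof}
Being standard Borel, $S$ may be taken to be a Borel subset of $\Rset$. Put
\[
G(x,t)=K(x,S\cap(-\infty,t]),\qquad q(x,u)=\inf\{t\in\Rset\mid G(x,t)\ge u\}.
\]
By right continuity, $q(x,u)\le t$ if and only if $u\le G(x,t)$. So $q$ is jointly Borel and
$q(x,\cdot)$ has law $K(x,\cdot)$. Set $f(x,u)=q(x,u)$ if this lies in $S$, and $f(x,u)=x$
otherwise. For each $x$ the second case occurs only on a $\lambda$-null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:classical}, (b) $\Rightarrow$ (a)]
Let $\pi$ be the law of $\xi_0$ and $K$ a regular conditional distribution of $\xi_1$ given
$\xi_0$. By (b), $\pi K=\pi$ and $\xi$ is a Markov chain with initial law $\pi$ and kernel $K$.
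Take $f$ from Lemma \ref{lemma:quantile}. On the standard probability space
$\bigl(S\times(0,1)^{\Nset},\,\pi\otimes\lambda^{\otimes\Nset}\bigr)$ define
\begin{align*}
\eta_0(x,u_1,u_2,\ldots)&=(f(x,u_1),u_2,u_3,\ldots),\\
\eta_k(x,u_1,u_2,\ldots)&=(x,u_1,\ldots,u_{k-1},u_{k+1},\ldots)\qquad(k\ge1).
\end{align*}
Thus $\eta_0$ uses up the first noise variable, and $\eta_k$ discards the $k$-th. Put $\txi_0=x$
and $\txi_n=\txi_0\circ\eta_0^n$. Clearly $\txi_0\circ\eta_k=\txi_0$ for $k\ge1$. Four things
remain to be checked.

\emph{The maps preserve the measure.} This is clear for $k\ge1$. For $k=0$, the variable $f(x,u_1)$
has law $\pi K=\pi$ and is independent of $(u_2,u_3,\ldots)$.

\emph{The relations hold.} Let $k<\ell$. The map $\eta_k$ moves $u_{\ell+1}$ to the $\ell$-th noise
position. So $\eta_\ell\circ\eta_k$ and $\eta_k\circ\eta_{\ell+1}$ both discard $u_{\ell+1}$ and
otherwise act as $\eta_k$. This is \eqref{eq:point-relations}.

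\emph{The sequences $\txi$ and $\xi$ have the same distribution.} We have
$\txi_{n+1}=f(\txi_n,u_{n+1})$, where $u_{n+1}$ is independent of $(\txi_0,\ldots,\txi_n)$. So
$\txi$ is also a Markov chain with initial law $\pi$ and kernel $K$.

\emph{Maximality holds.} Let $h$ be the indicator of an almost $\eta_1$-invariant event. For every
$m$, almost surely $h=h\circ\eta_1^m=h(x,u_{m+1},u_{m+2},\ldots)$. By Fubini's theorem,
\[
\Ex[h\mid x,u_1,\ldots,u_m]=\Ex[h\mid x].
\]
The left side tends to $h$ in $L^2$ as $m\to\infty$. Hence $h$ is almost surely a function of
$\txi_0$.
\end{proof}

This completes the proofs of Theorems \ref{theorem:classical} and \ref{theorem:nc}.

\begin{Remark}
The construction also covers the noncommutative processes of tensor type in
\cite[Subsection 5.1]{KKW23}. Let $C\colon(\cA,\varphi)\to(\cA\otimes\cC,\varphi\otimes\chi)$ be a
state-preserving unital $*$-homomorphism which intertwines the modular groups. On
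$\cA\otimes\cC^{\otimes\Nset}$ with the product state, let $\alpha_0=C\otimes\Id$, and for $k\ge1$
let $\alpha_k$ insert $1$ as the $k$-th factor $\cC$. The relations are checked on elementary
tensors as above. If $E_m$ is the expectation onto $\cA\otimes\cC^{\otimes m}$, then
$E_m\alpha_1^m=E_0$, so every fixed point $h$ of $\alpha_1$ satisfies $h=\lim_mE_mh=E_0h$. Thus
$\iota_n(a)=\alpha_0^n(a\otimes1)$ is maximal partially spreadable, with transition operator
$(\Id\otimes\chi)C$. The classical construction is the case $C(h)=h\circ f$.
\end{Remark}

\subsection{Comments on the definition}\label{subsection:conventions}

The wording of \cite[Definition 3.2.2]{KKW23} leaves two points open to another reading. In both
cases the other reading would make Theorem \ref{theorem:classical} false.

First, products of point maps must be ordered as in \eqref{eq:point-relations}. The opposite order
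would give $\xi_1\circ\eta_\ell=\xi_0\circ\eta_{\ell+1}\circ\eta_0=\xi_1$ for all $\ell\ge1$, and
maximality would force $\xi_1$ to be a function of $\xi_0$.

Second, that definition calls the maps measurable for $\sigma(\xi_0,\xi_1,\ldots)$, while the text
following it notes that they need not restrict to this $\sigma$-algebra. The larger space is indeed
necessary.

\begin{Example}
Consider the stationary chain on $\{a,b,c\}$ which moves from $a$ to $b$ or $c$ with probabilities
$1/3$ and $2/3$, and from $b$ and $c$ back to $a$. Suppose it were maximal partially spreadable
through maps $\eta_k$ on a space with $\Sigma=\sigma(\xi_0,\xi_1,\ldots)$. Modulo null sets, put
\[
A=\{\xi_0=a\}=\{\xi_2=a\},\qquad B=\{\xi_1=b\},\qquad B'=\eta_1^{-1}(B).
\]
Then $B'\subset A$ and $\mu(B'\mid A)=1/3$. Since $1_B\in\cM_1$ and
$\alpha_k\alpha_1=\alpha_1\alpha_{k-1}$ for $k\ge3$, we have $1_{B'}\in\cM_2$. By Lemma
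\ref{lemma:key}, $\mu(B'\mid\xi_2,\xi_3,\ldots)$ is a function of $\xi_2$, so it equals $1/3$ on
$A$. Given $A$, the variable $\xi_1$ is independent of $(\xi_2,\xi_3,\ldots)$, and $\{b\}$ is the
only subset of $\{b,c\}$ of probability $1/3$. Hence $B'=B$, and so $1_B\in\cM_0$. This contradicts
maximality, because $B\notin\sigma(\xi_0)$.
\end{Example}

\begin{Remark}
Without maximality, partial spreadability of a classical sequence is the same as stationarity, as
suggested in \cite[Remark 3.2.13]{KKW23}. For a stationary sequence, take $\eta_0$ to be the shift
on path space and $\eta_k$ to be the identity for all $k\ge1$.
\end{Remark}

\end{document}
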